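\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\begin{document}
\title{Local Ehrhart coefficients as sums of $g$-numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured, and Karu proved, that the Ehrhart generating
polynomial of a Gorenstein fan is a combination of toric
$h$-polynomials with non-negative local coefficients. We deduce this
from the non-negativity of the toric $g$-vector by a short computation
with polynomials. Every coefficient turns out to be a sum of
$g$-numbers of explicit rational polytopes.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Example~7.13]{S2} Stanley attaches to a lattice polytope a
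polynomial, now called its local $h^*$-polynomial, and in
Conjecture~7.14 he predicts that its coefficients are non-negative.
Karu \cite{K} proved this by decomposing the stringy cohomology of a
toric variety. The purpose of this note is to derive Karu's theorem by
counting, from facts about $g$-polynomials that are older than the
conjecture.

We first fix the setting. Let $\Delta$ be a complete rational fan in
$\RR^n$, with toric variety $X_\Delta$ and orbit closures $V_\sigma$,
$\sigma\in\Delta$. Assume that $\Delta$ is Gorenstein: some function
$K$ is linear on each cone, integral at lattice points, and equal to
$1$ at the primitive generator of each ray. The stringy cohomology
$H^*_{str}(X_\Delta;\RR)$ is the orbifold cohomology of any crepant
orbifold resolution of $X_\Delta$, regarded as a graded vector space.
It vanishes in odd degrees, and in even degrees it counts lattice
points \cite{BD,BCS,MP}:
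\begin{equation}\label{eq-str}
\sum_{k\geq 0}\dim H^{2k}_{str}(X_\Delta;\RR)\,t^k
=\delta_\Delta(t):=(1-t)^n\sum_{v\in\ZZ^n}t^{K(v)}.
\end{equation}

\begin{theorem}[Karu]\label{thm-main}
To every Gorenstein cone $\sigma$ one can assign non-negative integers
$c_{\sigma,i}$, $i\geq 0$, so that for every complete Gorenstein fan
$\Delta$ and every $k\geq 0$,
\[ H^k_{str}(X_\Delta;\RR)\simeq\bigoplus_{\sigma\in\Delta}
\bigoplus_{i\geq 0}\,[IH^{k-2i}(V_\sigma;\RR)]^{c_{\sigma,i}}. \]
One may take for $c_{\sigma,i}$ the numbers defined by Stanley.
\end{theorem}

Put $c_\sigma(t)=\sum_i c_{\sigma,i}t^i$ and
$h_{V_\sigma}(t)=\sum_k\dim IH^{2k}(V_\sigma;\RR)\,t^k$. The theorem
has the following equivalent form, which is the one we prove.

\begin{corollary}\label{cor-main}
Stanley's polynomials $c_\sigma(t)$ have non-negative coefficients, and
\[ \delta_\Delta(t)=\sum_{\sigma\in\Delta}c_\sigma(t)\,h_{V_\sigma}(t). \]
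\end{corollary}

The non-negativity has several known proofs, surveyed in \cite{BKN}.
Karu builds a sheaf on a simplicial subdivision, pushes it forward, and
splits the result by the decomposition theorem for fans
\cite{BBFK,BL}. Borisov and Mavlyutov \cite[Proposition~5.5]{BoM}
realize $c_\sigma(t)$ as the Hilbert series of a subquotient of a
semigroup ring. This can be seen from the Cohen--Macaulay property of
that ring and the same decomposition theorem \cite[Section~3]{Bo}. A
third proof reduces the question to the relative local $h$-polynomials
of a triangulation, as observed by Nill and Schepers. Katz and
Stapledon \cite[Theorem~6.1, Lemma~7.12]{KS} treat these by applying
the decomposition theorem to toric morphisms.

We begin with the same elementary reduction. We then take a convex
function $\phi$ that defines the triangulation of $\sigma$ and form,
for each $m\geq 1$, the cone
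\[ \{(x,z_1,\ldots,z_m)\ :\ x\in\sigma,\ z_i\geq\phi(x)
\text{ for all } i\}. \]
The recursion defining the $g$-polynomials of this cone shows that a
difference of two consecutive local $h$-numbers is a $g$-number. The
choice of $m$ decides which difference, and all differences up to the
middle degree occur.

The argument has no sheaves, no commutative algebra and no application
of a decomposition theorem. Intersection cohomology enters only through
Theorem~\ref{thm-g}, which gives the Betti numbers of $V_\sigma$ and
the inequality $g\geq 0$ for rational polytopes. That theorem is deep,
and we do not reprove it. It says nothing about lattice points or
subdivisions, and the proofs above also rely on it when they identify
their multiplicities with Stanley's numbers.

The closest earlier work is that of Stapledon \cite{St}, who expresses
the relative $g$-polynomials of Braden and MacPherson \cite{BrM} through
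local $h$-polynomials. Our identity (\ref{eq-key}), which we prove
directly, is an instance of his formula. There the positivity of both
sides is quoted from sheaf-theoretic results. What we add is that one
coefficient of a relative $g$-polynomial is an ordinary $g$-number, and
that this coefficient suffices once $m$ is allowed to vary. Moving a
question to the middle degree by changing the dimension is a familiar
device for Lefschetz theorems; see for example \cite[Section~8]{A}.

Completeness of $\Delta$ is needed only to speak of Betti numbers. The
identity in Corollary~\ref{cor-main} holds with the same proof for any
Gorenstein fan, if $\delta_\Delta$ counts the lattice points of the
support and $h_{V_\sigma}$ is read as the last sum in (\ref{eq-h}).

\section{Toric $g$-polynomials}

All cones are rational, polyhedral and pointed. We write $|\sigma|$ for
the dimension of $\sigma$, and $\tau\leq\sigma$ if $\tau$ is a face of
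$\sigma$. The interval $[\tau,\sigma]$ is the face lattice of a rational
polytope of dimension $|\sigma|-|\tau|-1$. Let $g_{\tau,\sigma}(t)$ be
its $g$-polynomial \cite{S1}, and put
\[ \bar g_{\tau,\sigma}(t)=t^{|\sigma|-|\tau|}g_{\tau,\sigma}(1/t). \]
These integer polynomials are characterized by $g_{\sigma,\sigma}=1$,
the bound
\begin{equation}\label{eq-deg}
\deg g_{\tau,\sigma}\leq(|\sigma|-|\tau|-1)/2
\qquad\text{for }\tau<\sigma,
\end{equation}
and the recursion
\begin{equation}\label{eq-rec}
g_{\tau,\sigma}=\sum_{\tau\leq\pi\leq\sigma}
\bar g_{\tau,\pi}\,(1-t)^{|\sigma|-|\pi|}.
\end{equation}
(Replacing $t$ by $1/t$ gives the more usual form
$\bar g_{\tau,\sigma}=\sum_\pi g_{\tau,\pi}(t-1)^{|\sigma|-|\pi|}$.)
If $\sigma$ is simplicial, then $g_{\tau,\sigma}=1$ by the binomial
theorem.

We quote the following from \cite[Theorem~3.1, Corollary~3.2]{S1} and
\cite{DL,F}; see also \cite{BBFK} for fans that are not projective.

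\begin{theorem}\label{thm-g}
{\rm (a)} The coefficients of $g_{\tau,\sigma}$ are non-negative.

{\rm (b)} If $\sigma$ is a cone of a complete fan $\Delta$ in $\RR^n$,
then $IH^*(V_\sigma;\RR)$ vanishes in odd degrees, and
\begin{equation}\label{eq-h}
h_{V_\sigma}=\sum_{\pi\geq\sigma}g_{\sigma,\pi}\,(t-1)^{n-|\pi|}
=\sum_{\pi\geq\sigma}\bar g_{\sigma,\pi}\,(1-t)^{n-|\pi|}.
\end{equation}
\end{theorem}

The equality of the two sums is Poincar\'e duality.

We regard a family of polynomials indexed by the cones of a fan as a row
vector. Let $g$, $\bar g$ and $U$ be the square matrices with entries
$g_{\tau,\sigma}$, $\bar g_{\tau,\sigma}$ and $(1-t)^{|\sigma|-|\tau|}$
for $\tau\leq\sigma$, and zeros elsewhere. They are triangular with
ones on the diagonal, hence invertible over $\ZZ[t]$, and
(\ref{eq-rec}) reads
\[ g=\bar g\,U. \]

\section{Gorenstein cones and fans}

For a Gorenstein cone $\sigma$ let
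\[ \delta_\sigma=(1-t)^{|\sigma|}\sum_{v\in\sigma\cap\ZZ^n}t^{K(v)} \]
be the Ehrhart generating polynomial of the lattice polytope
$\sigma\cap K^{-1}(1)$. Stanley's polynomials $c_\sigma$ are defined
recursively by
\[ \delta_\sigma=\sum_{\tau\leq\sigma}c_\tau\,g_{\tau,\sigma},
\qquad\text{that is,}\qquad \delta=c\,g. \]
Thus $c_\sigma$ has integer coefficients and depends on $\sigma$ alone.
To prove that the coefficients are non-negative, we fix $\sigma$ and
index vectors and matrices by its faces.

Lift the primitive generators of $\sigma$ to generic rational heights
and take the lower boundary of the cone they span. This is the graph of
a convex function $\phi:\sigma\to\RR$, a maximum of finitely many
rational linear functions. It defines a regular triangulation $\Sigma$
of $\sigma$ \cite[Chapter~2]{DRS}: the zero sets of the non-negative
functions $\phi+\lambda$ on $\sigma$, with $\lambda$ linear, form a
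simplicial fan $\Sigma$ with support $\sigma$ and with the same rays as
$\sigma$.

For $\rho\in\Sigma$ let $B_\rho=\sum_v t^{K(v)}$, the sum over the
lattice points $v$ that are combinations of the primitive generators of
$\rho$ with all coefficients in $(0,1)$. In particular $B_0=1$. Define
vectors $H^\rho$ and $\ell^\rho$ by
\[ H^\rho_\tau=\sum_{\pi\in\Sigma,\ \rho\subset\pi\subset\tau}
t^{|\pi|-|\rho|}(1-t)^{|\tau|-|\pi|}\quad(\tau\leq\sigma),
\qquad H^\rho=\ell^\rho g. \]
The entry $\ell^\rho_\sigma$ is the relative local $h$-polynomial of
$\Sigma$ at $\rho$. The first lemma is the formula of Betke and McMullen
\cite{BeM}, in the local form of \cite[Lemma~7.12]{KS}.

\begin{lemma}\label{lem-box}
We have $c_\sigma=\sum_{\rho\in\Sigma}B_\rho\,\ell^\rho_\sigma$.
\end{lemma}

\begin{proof}
Write a lattice point in the relative interior of $\pi\in\Sigma$ as
$\sum\alpha_iv_i$, where the $v_i$ are the primitive generators of
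$\pi$. Let $\rho$ be spanned by the $v_i$ with $\alpha_i\notin\ZZ$. The
fractional parts of the $\alpha_i$ give a point counted by $B_\rho$. The
integer parts are arbitrary integers, at least $0$ if $v_i\in\rho$ and
at least $1$ otherwise. Since $K(v_i)=1$, the relative interior of $\pi$
has generating function
\[ \sum_{\rho\leq\pi}B_\rho\,t^{|\pi|-|\rho|}(1-t)^{-|\pi|}. \]
Summing over $\pi\subset\tau$ gives
$\delta_\tau=\sum_\rho B_\rho H^\rho_\tau$ for each $\tau\leq\sigma$.
Now multiply by $g^{-1}$.
\end{proof}

For an integer $m\geq 1$ consider the rational polyhedral cone
\[ \tilde\sigma=\{(x,z)\in\sigma\times\RR^m\ :\
z_i\geq\phi(x)\text{ for }i=1,\ldots,m\}. \]

\begin{lemma}\label{lem-faces}
The cone $\tilde\sigma$ is pointed, and its faces are
\begin{itemize}
\item the cones $\tilde\tau=\{(x,z)\in\tilde\sigma: x\in\tau\}$ of
dimension $|\tau|+m$, for $\tau\leq\sigma$;
\item the simplicial cones
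$\pi_I=\{(x,z)\in\tilde\sigma: x\in\pi,\ z_i=\phi(x)\text{ for }
i\notin I\}$ of dimension $|\pi|+\#I$, for $\pi\in\Sigma$ and
$I\subsetneq\{1,\ldots,m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A linear function $\lambda(x)+\sum b_iz_i$ can be written as
\[ (\lambda+b\phi)(x)+\sum_i b_i\,(z_i-\phi(x)),
\qquad b=\sum_i b_i. \]
It is non-negative on $\tilde\sigma$ exactly when all $b_i\geq 0$ and
$\lambda+b\phi\geq 0$ on $\sigma$. It then vanishes where every term
does. For $b=0$ the zero sets so obtained are the $\tilde\tau$. For
$b>0$ they are the $\pi_I$, with $I=\{i: b_i=0\}$. As $\phi$ is linear
on $\pi$, the cone $\pi_I$ is linearly isomorphic to
$\pi\times\RR_{\geq 0}^I$. In particular the origin $0_\emptyset$ is a
face.
\end{proof}

\begin{proposition}\label{prop-main}
Let $\rho\in\Sigma$, put $e=|\sigma|-|\rho|$, and write
$\ell^\rho_\sigma=\sum_i a_it^i$, with $a_i=0$ for $i<0$. Then
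$a_i=a_{e-i}$ for all $i$. If $0\leq i\leq e/2$ and $\tilde\sigma$ is
formed with $m=e+1-2i$, then
\[ a_i-a_{i-1}=\text{the coefficient of $t^{e-i}$ in }
g_{\rho_\emptyset,\tilde\sigma}. \]
Consequently all $a_i$ are non-negative.
\end{proposition}

\begin{proof}
Let $m\geq 1$ be arbitrary for now. For $\tau\leq\sigma$ put
$G_\tau=g_{\rho_\emptyset,\tilde\tau}$ if $\rho\subset\tau$, and
$G_\tau=0$ otherwise. Define the vector $r$ by $G=rg$. With
$N_\tau=|\tau|+m-|\rho|$, let
\[ \bar G_\tau=t^{N_\tau}G_\tau(1/t),\qquad
\bar r_\tau=t^{N_\tau}r_\tau(1/t). \]
Replacing $t$ by $1/t$ in $G=rg$ gives $\bar G=\bar r\bar g$, and so
$\bar GU=\bar rg$.

Apply (\ref{eq-rec}) to the interval $[\rho_\emptyset,\tilde\tau]$,
where $\rho\subset\tau$. By Lemma~\ref{lem-faces} this interval consists
of the faces $\tilde\nu$ with $\rho\subset\nu\leq\tau$ and the faces
$\pi_I$ with $\rho\subset\pi\subset\tau$. The former contribute
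$(\bar GU)_\tau$. The latter are simplicial, so they contribute
\[ \sum_{\rho\subset\pi\subset\tau}t^{|\pi|-|\rho|}(1-t)^{|\tau|-|\pi|}
\sum_{I\subsetneq\{1,\ldots,m\}}t^{\#I}(1-t)^{m-\#I}
=(1-t^m)H^\rho_\tau. \]
Hence $G=\bar GU+(1-t^m)H^\rho$, the entries with
$\rho\not\subset\tau$ being zero on both sides. Multiplying by $g^{-1}$
and taking the entry at $\sigma$, we get
\begin{equation}\label{eq-key}
r_\sigma-\bar r_\sigma=(1-t^m)\,\ell^\rho_\sigma.
\end{equation}
The operation $f(t)\mapsto t^{e+m}f(1/t)$ changes the sign of the left
side, and turns the right side into $(t^m-1)\,t^e\ell^\rho_\sigma(1/t)$.
This proves $a_i=a_{e-i}$.

Next we claim, with $\deg 0=-\infty$, that
\begin{equation}\label{eq-top}
\deg(G_\tau-r_\tau)\leq(N_\tau-2)/2,\qquad
\deg r_\tau\leq(N_\tau-1)/2.
\end{equation}
We use induction on $\tau$. Since
$G_\tau-r_\tau=\sum_{\nu<\tau}r_\nu g_{\nu,\tau}$, the first bound
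follows from (\ref{eq-deg}) and the second bound for the faces
$\nu<\tau$. The second bound for $\tau$ then follows, because
$\deg G_\tau\leq(N_\tau-1)/2$ by (\ref{eq-deg}).

Now take $m=e+1-2i$, so that $N_\sigma=2(e-i)+1$, and compare the
coefficients of $t^{e-i}$ in (\ref{eq-key}). By (\ref{eq-top}), every
term of $\bar r_\sigma$ has degree greater than $e-i$, and $r_\sigma$
agrees with $G_\sigma$ in degree $e-i$. So on the left we find the
coefficient of $t^{e-i}$ in $G_\sigma=g_{\rho_\emptyset,\tilde\sigma}$.
On the right we find $a_{e-i}-a_{e-i-m}=a_i-a_{i-1}$.

Theorem~\ref{thm-g}(a) now gives
$0=a_{-1}\leq a_0\leq\cdots\leq a_{\lfloor e/2\rfloor}$, and the
remaining $a_i$ are non-negative by symmetry.
\end{proof}

By Lemma~\ref{lem-box} and Proposition~\ref{prop-main}, each
$c_{\sigma,i}$ is a sum of $g$-numbers and is therefore non-negative.
This is Stanley's conjecture.

Finally, let $\Delta$ be a complete Gorenstein fan, and index vectors
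and matrices by its cones. Define $\delta^\circ_\pi$ like $\delta_\pi$,
but with the sum taken over the relative interior of $\pi$. Every
lattice point lies in the relative interior of exactly one cone. Hence
$\delta^\circ U=\delta=cg=c\bar gU$, so that $\delta^\circ=c\bar g$, and
\[ \delta_\Delta=\sum_{\pi\in\Delta}\delta^\circ_\pi\,(1-t)^{n-|\pi|}
=\sum_{\sigma\in\Delta}c_\sigma\sum_{\pi\geq\sigma}
\bar g_{\sigma,\pi}\,(1-t)^{n-|\pi|}
=\sum_{\sigma\in\Delta}c_\sigma\,h_{V_\sigma} \]
by (\ref{eq-h}). This proves Corollary~\ref{cor-main}. By
(\ref{eq-str}), the two sides in Theorem~\ref{thm-main} have the same
dimension for even $k$. Both vanish for odd $k$, and the theorem
follows.

\end{document}
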